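\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\mathop{\rm sgn}}
\newcommand{\artanh}{\mathop{\rm artanh}}
\newcommand{\ea}{{\bf e}_1}
\newcommand{\eb}{{\bf e}_2}

\begin{document}

\title{Second-order vertex corrections in antiferromagnetic spin fluctuation theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the complete second-order (two-loop) correction to the spin-fermion
vertex $\Lambda$ at a hot spot of a two-dimensional nearly antiferromagnetic Fermi
liquid. All terms which grow with the correlation length $\xi$ are found in closed
form, for any angle $\theta$ between the two Fermi velocities. So are the
second-order corrections to the velocities. For Heisenberg spins the second-order
term in $d\ln\Lambda/d\ln\xi$ opposes the first-order term at every $\theta$. At the
coupling fixed by Landau damping, where the first-order term is known to be small,
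the second-order term is at least 71\% as large for all $\theta\ge\pi/2$, and is the
larger of the two near nesting. For easy-plane spins it is the leading vertex
correction.
\end{abstract}

\maketitle

In antiferromagnetic (AFM) spin fluctuation theories of the cuprates, the spin
susceptibility may be (i) taken from experiment \cite{MMP,MP}, or (ii) generated by
the electrons themselves \cite{AC,MS}. In both cases most quantitative results are
obtained with a bare spin-fermion vertex. Migdal's argument \cite{Migdal} does not
justify this at the ``hot spots'', the points of the Fermi surface which are
connected by the AFM wave vector ${\bf Q}$.

Amin and Stamp \cite{AS} tested the approximation by computing the first vertex
correction for ${\rm YBa_2Cu_3O_7}$. They found it to be of order unity and largest
at the hot spots, and they estimated that some second-order graphs are large too.
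Chubukov, Monthoux and Morr \cite{CMM} replied that the first correction has the
opposite sign (it enhances the vertex; see also \cite{Mon97}), and that it is small
once the coupling is made consistent with the damping of the spin fluctuations. It
grows as $\ln\xi$ \cite{Chub95}, and the coefficient of this logarithm is known for
any angle between the Fermi velocities \cite{AC,MS}. These results all come from a
single graph. To our knowledge the next order has not been calculated for this model.

Here we calculate it, for the usual susceptibility, which at Matsubara frequencies is
\begin{equation}
\chi({\bf Q+q},i\Omega)=\frac{\chi_Q}{1+\xi^2q^2+|\Omega|/\omega_{SF}} .
\label{chi}
\end{equation}
We find that every logarithmic term can be obtained analytically. We agree with
Ref.~\cite{CMM} on the first correction. However, its smallness is a poor guide to
the behavior of the series: at the coupling advocated in Ref.~\cite{CMM}, the
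second-order term cancels most of the first-order exponent, and near nesting it
reverses the sign.

Our starting point is the Hamiltonian of Ref.~\cite{AS},
\begin{equation}
{\cal H}=\sum_{\bf p}\epsilon_{\bf p}\psi^\dagger_{\bf p}\psi_{\bf p}
+\Lambda_\circ\sum_{\bf k,q}\sum_{a=1}^{n}
\psi^\dagger_{\bf k+q}\sigma^a\psi_{\bf k}\,S^a(-{\bf q}),
\end{equation}
at $T=0$ and with unit lattice spacing. In terms of the coupling $g$ of
Ref.~\cite{MP}, $\Lambda_\circ^2=g^2/3$. The cuprates have $n=3$; we also allow
$n=1$ (Ising) and $n=2$ (easy plane). Near a pair of hot spots we linearize the
dispersion, with velocities ${\bf v}_j=v\,{\bf e}_j$, $j=1,2$. The unit vectors
${\bf e}_j$ enclose an angle $0<\theta<\pi$, and $\theta\to\pi$ is the nested limit.
Each vertex transfers the fermion from one hot spot to the other. We cut off
(\ref{chi}) at $|\Omega|=\omega_c$ and define
\begin{equation}
\alpha=\frac{\Lambda_\circ^2\,\chi_Q\,\omega_{SF}}{2\pi^2v^2\sin\theta},
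\qquad L=\ln\Big(1+\frac{\omega_c}{\omega_{SF}}\Big).
\label{alpha}
\end{equation}
Near the instability $\chi_Q\propto\xi^2$ and $\omega_{SF}\propto\xi^{-2}$, so that
$\alpha$ is constant and $L\simeq2\ln\xi+{\rm const}$. The one remaining
dimensionless parameter is $\xi\omega_{SF}/v$. We work in the adiabatic limit, in
which it tends to zero at fixed $\alpha$, $\theta$ and $L$.

Let $\Lambda$ be the irreducible vertex for a fermion at the hot spot and a
fluctuation at ${\bf Q}$, with all external frequencies zero. Our main result is
that, through order $\alpha^2$,
\begin{equation}
\frac{\Lambda}{\Lambda_\circ}=1+(n-2)\,\alpha\theta L
+\alpha^2\Big\{\Big[\tfrac32(n-2)^2\theta^2+n(n-2)\sin^2\theta\Big]L^2
+b(\theta)L+O(1)\Big\},
\label{main}
\end{equation}
where the remainder tends to a constant as $L\to\infty$, and
\begin{align}
b(\theta)&=2(n-1)(n-4)\,X(\theta)-2n(n-2)\,Y(\theta),\label{b}\\
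X(\theta)&=\int_0^\theta du\,\big[\pi(\pi-2u)\tan u-4u(\theta-u)\cot u\big],\label{X}\\
Y(\theta)&=\pi\theta-2\sin^2\theta+(2\theta-\pi)\sin\theta\cos\theta .\label{Y}
\end{align}
Both $X$ and $Y$ are positive for $0<\theta<\pi$. Hence $b=-4X-6Y<0$ for Heisenberg
spins, and $b=-4X<0$ for easy-plane spins. We derive (\ref{main})--(\ref{Y}) first,
then the corrections to the velocities, and then the inequalities. We abbreviate
\begin{equation}
h=\pi/2,\qquad \beta=\theta-h,\qquad c=\sin\beta=-\cos\theta,\qquad
\kappa=\cos\beta=\sin\theta .
\end{equation}

The calculation is easiest in real space, where a linearized fermion moves along a
straight line. With the notation $[\nu,l]\equiv\nu+\sgn l$, its propagator is
\begin{equation}
\frac{1}{i\omega-{\bf v}_j\cdot{\bf k}}=-\frac{i}{2v}\int_{-\infty}^{\infty}dl\;
[\sgn\omega,l]\;e^{-|\omega l|/v}\,e^{-il\,{\bf e}_j\cdot{\bf k}} .
\label{G}
\end{equation}
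A graph thus becomes a path of segments with signed lengths $l_1,l_2,\dots$, directed
alternately along $\eb$ and $\ea$. The frequency $\omega_j$ of a segment is the sum of
the frequencies of the fluctuation lines which span it. A line whose ends are
separated by ${\bf r}=x\eb+y\ea$ contributes
\begin{equation}
\int\frac{d\Omega}{2\pi}\,\chi({\bf r},i\Omega)\,(\cdots)=
\frac{\chi_Q\omega_{SF}}{2\pi}\sum_{\nu=\pm1}\int_0^Lds\,\rho_M({\bf r})\,(\cdots),
\end{equation}
where $\nu=\sgn\Omega$, $e^s=\xi^2M^2=1+|\Omega|/\omega_{SF}$, and
\begin{equation}
\rho_M({\bf r})=\frac{M^2}{2\pi}K_0(Mr)
=\int_0^\infty d\tau\,M^2e^{-M^2\tau}\;\frac{e^{-r^2/4\tau}}{4\pi\tau}
\label{rho}
\end{equation}
is a normalized probability density. We have $dx\,dy=d^2r/\kappa$, and each line comes
with a factor $\Lambda_\circ^2(-i/2v)^2$. Each line therefore supplies
$-h\alpha\int_0^Lds\,\langle\cdots\rangle$, where the average is over $\nu$ and
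${\bf r}$.

In the adiabatic limit the factors $e^{-|\omega_jl_j|/v}$ may be dropped, because an
irreducible graph with no closed fermion loop converges absolutely without them. To
see this, fix the signs of the $\omega_j$, and choose one set of line frequencies
$\Omega^*_m$ which gives nonzero $\omega_j^*$ with these signs. By construction
$\sum_j\omega_j^*l_j{\bf e}_{(j)}=\sum_m\Omega_m^*{\bf r}_m$, where ${\bf e}_{(j)}$ is
the direction of segment $j$, and (\ref{G}) requires $\omega_j^*l_j\ge0$. Projecting
on $\ea+\eb$ gives $(1+\cos\theta)\sum_j|\omega_j^*l_j|\le2\sum_m|\Omega_m^*|r_m$.
The functions $K_0$ therefore decay exponentially in all the lengths, and their
logarithmic singularities are integrable.

At first order the spin factor is $2-n$, and ${\bf r}$ is confined to the wedge
between $\nu\ea$ and $\nu\eb$. For a fermion displaced by ${\bf k}$ from the hot spot,
\begin{equation}
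\frac{\delta\Lambda^{(1)}_{\bf k}}{\Lambda_\circ}
=2\pi(n-2)\,\alpha\int_0^Lds\int_{x,y>0}d^2r\,\rho_M({\bf r})\cos({\bf k\cdot r}).
\label{first}
\end{equation}
Since $\rho_M>0$, the magnitude is greatest at ${\bf k}=0$, as was found numerically
in Ref.~\cite{AS}. There the wedge has weight $\theta/2\pi$, and we recover the known
value $(n-2)\alpha\theta L$ \cite{AC,MS}.

At second order we label the two lines $A$ and $B$ and the external vertex $*$, and
specify a graph by the order of its vertices. There are six graphs: the ladder
$AB{*}BA$, the crossed graph $AB{*}AB$, the corner $BAB{*}A$, the self-energy
insertion $ABB{*}A$, and the mirror images of the last two. A seventh graph, with a
particle-hole bubble inserted in the line, is already contained in the full
susceptibility (\ref{chi}). A fermion triangle cannot join three fluctuations near
${\bf Q}$. Performing the spin sums, we find that the coefficient of $\alpha^2$ in
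$\Lambda/\Lambda_\circ$ is
\begin{equation}
(n-2)^2\big({\cal I}_{\rm lad}+2{\cal I}_{\rm cor}\big)
+\big[2n-(n-2)^2\big]{\cal I}_{\rm cr}-2n(n-2)\,{\cal I}_{\rm ins},
\label{sum}
\end{equation}
where ${\cal I}=\int_0^Lds_A\int_0^Lds_B\,F$ and
\begin{align}
F_{\rm lad}&=h^2\big\langle[\nu_A,x_-]\,[\nu,y_B]\,[\nu,x_B]\,[\nu_A,y_-]\big\rangle,
\nonumber\\
F_{\rm cr}&=h^2\big\langle[\nu_A,x_-]\,[\nu,y_A]\,[\nu,x_B]\,[\nu_B,-y_-]\big\rangle,
\nonumber\\
F_{\rm cor}&=h^2\big\langle[\nu_B,x_B]\,[\nu,y_B]\,[\nu_A,x_A]\,[\nu_A,y_-]\big\rangle,
\nonumber\\
F_{\rm ins}&=h^2\big\langle2x_A\,\delta(x_B)\,[\nu_A,x_A]\,[\nu,y_B]\,[\nu_A,y_-]\big\rangle .
\label{F}
\end{align}
Here $x_-=x_A-x_B$, $y_-=y_A-y_B$ and $\nu=\sgn(\Omega_A+\Omega_B)$. In the first three
expressions the brackets are the four segments in order. In the last, line $B$ spans
only the second segment, and the factor $2x_A$ comes from integrating at fixed
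$l_1+l_3=x_A$. Each $F$ takes two forms. We write $F^>$ when $s_A>s_B$, so that
$\nu=\nu_A$, and $F^<$ when $s_A<s_B$, so that $\nu=\nu_B$.

We first take the averages at fixed $\tau_A$ and $\tau_B$ in (\ref{rho}). Then
${\bf r}_A$ and ${\bf r}_B$ are independent Gaussian vectors, and the oblique
components $x,y$ of each have correlation coefficient $c$. The expressions (\ref{F})
are scale invariant, so they depend only on $z=\ln(\tau_B/\tau_A)\equiv2\ln\tan\phi$,
with $0<\phi<h$. We may therefore give $x_A,y_A$ the variance $\cos^2\phi$, and
$x_B,y_B$ the variance $\sin^2\phi$.

By (\ref{rho}), $z=s_A-s_B+\zeta$, where $\zeta$ is the logarithm of the ratio of two
independent unit exponential variables. Thus
${\rm Prob}(\zeta<z)=(1+e^{-z})^{-1}=\sin^2\phi$. The difference $s_A-s_B=\pm\Delta$
occurs with weight $L-\Delta$, and integration over $\Delta$ gives, for any $L$,
\begin{equation}
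{\cal I}=\int_0^h\frac{2\,d\phi}{\sin\phi\cos\phi}
\big[w(\phi)F^>(\phi)+w(h-\phi)F^<(\phi)\big],
\end{equation}
with $w(\phi)=L\sin^2\phi+\ln(\cos^2\phi+e^{-L}\sin^2\phi)$. All the functions found
below obey $|F^>-F^>(h)|\le C\cot\phi$ and $|F^<-F^<(0)|\le C\tan\phi$, for some
$C(\theta)$. Since $e^{\pm\zeta/2}$ has a finite mean, their averages over $\zeta$
approach $F^>(h)$ and $F^<(0)$ with error $O(e^{-\Delta/2})$. It follows that
\begin{align}
{\cal I}&=\tfrac12{\cal A}L^2+{\cal B}L+{\rm const}+O(e^{-L/2}),\qquad
{\cal A}=F^>(h)+F^<(0),\nonumber\\
{\cal B}&=2\int_0^hd\phi\,\Big\{\big[F^>(\phi)-F^>(h)\big]\tan\phi
+\big[F^<(\phi)-F^<(0)\big]\cot\phi\Big\},
\label{AB}
\end{align}
and that this expansion may be differentiated with respect to $L$. We now evaluate
${\cal A}$ and ${\cal B}$, using the further angles
\begin{equation}
\eta=\arcsin(c\sin\phi),\qquad\tilde\eta=\arcsin(c\cos\phi),\qquad
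\eta'\equiv\frac{d\eta}{d\phi}=\frac{c\cos\phi}{\cos\eta}.
\end{equation}

(a) {\it Ladder, crossed and corner graphs.} For centered Gaussian variables with
correlation coefficient $\varrho$, Sheppard's formula \cite{Shep} states that
$h\langle\sgn l\,\sgn l'\rangle=\arcsin\varrho$. Multiplying out (\ref{F}) and
averaging over $\nu_A$ and $\nu_B$, we obtain
\begin{align}
F^>_{\rm lad}&=h^2+2h(\beta-\phi-\eta)+T_{\rm lad},&
F^<_{\rm lad}&=h^2+2h\beta+T_{\rm lad},\nonumber\\
F^>_{\rm cr}&=h(\phi+\eta-\theta)+T_{\rm cr},&
F^<_{\rm cr}&=h(\tilde\eta-\beta-\phi)+T_{\rm cr},\nonumber\\
F^>_{\rm cor}&=h(\beta-\eta)+T_{\rm cor},&
F^<_{\rm cor}&=h^2+h(\beta+\tilde\eta)+T_{\rm cor},
\label{F3}
\end{align}
where $T=h^2\langle\sgn(l_1l_2l_3l_4)\rangle$.

The four-sign averages $T$ are not elementary, but we need only their integrals. Let
hats denote variables rescaled to unit variance, and put
$z_x=2\ln|\hat x_A/\hat x_B|$ and $z_y=2\ln|\hat y_A/\hat y_B|$. Then $\sgn x_-$ equals
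$\sgn x_A$ for $z<z_x$ and $-\sgn x_B$ for $z>z_x$, and similarly for $y_-$. Terms
which are odd under ${\bf r}_A\to-{\bf r}_A$ drop out. With
$\varsigma=\sgn(x_Ay_Ax_By_B)$, and $1(\cdots)$ for an indicator function, this leaves
\begin{align}
T_{\rm lad}&=h^2\big\langle\varsigma\,1(z<z_x,z_y)+1(z>z_x,z_y)\big\rangle,\nonumber\\
T_{\rm cr}&=h^2\big\langle1(z_x<z<z_y)+\varsigma\,1(z_y<z<z_x)\big\rangle,\nonumber\\
T_{\rm cor}&=h^2\big\langle\varsigma\,1(z<z_y)\big\rangle .
\end{align}
Since $h^2\langle\varsigma\rangle=\beta^2$, we have
${\cal A}_{\rm lad}={\cal A}_{\rm cor}=\theta^2$ and ${\cal A}_{\rm cr}=0$.

A term $1(z<z_0)$ common to $F^>$ and $F^<$ contributes $z_0$ to ${\cal B}$, and
$1(z>z_0)$ contributes $-z_0$. Exchanging the hatted variables of $A$ and $B$
preserves $\varsigma$ and reverses $z_x$ and $z_y$, so terms linear in $z_x$ and $z_y$
average to zero. The three $T$'s therefore contribute $-W$, $W$ and $0$, where
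$W=\frac12h^2\langle(1+\varsigma)|z_x-z_y|\rangle$.

To find $W$, let $u$ be the angle from $\eb$ to ${\bf r}$, which is uniformly
distributed modulo $\pi$. Then $|z_x-z_y|=2|f(u_A)-f(u_B)|$, with
$f(u)=\ln|\sin u/\sin(\theta-u)|$. Also $\varsigma=1$ exactly when both angles lie in
$(0,\theta)$ or both lie in $(\theta,\pi)$. On the first interval $f$ is increasing,
and the contribution to $W$ is
\begin{equation}
\frac12\int_0^\theta\!\!\int_0^\theta du\,du'\,|f(u)-f(u')|
=\int_0^\theta du\,(2u-\theta)f(u)
=2\int_0^\theta du\,u(\theta-u)\cot u\equiv2J(\theta).
\end{equation}
The second interval gives $2J(\pi-\theta)$ in the same way.

The other terms in (\ref{F3}) involve only the odd function
$P(\beta)=2\int_0^h(\beta-\eta)\tan\phi\,d\phi$. We differentiate it and use as
variable $p=\partial\eta/\partial\beta=\tan\eta/\tan\beta$, for which
$\cos^2\phi=\kappa^2(1-p^2)/(\kappa^2+c^2p^2)$. This gives
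\begin{equation}
P'(\beta)=\int_0^1dp\,\Big[\frac{2p}{1+p}+\frac{2c^2p(1-p)}{\kappa^2+c^2p^2}\Big]
=2\beta\cot\beta-2\ln2\kappa .
\end{equation}
Collecting terms in (\ref{AB}),
\begin{equation}
{\cal B}_{\rm lad}=-{\cal B}_{\rm cr}
=\pi\big[P(h)+P(\beta)\big]-2J(\theta)-2J(\pi-\theta),\qquad{\cal B}_{\rm cor}=0 .
\end{equation}
Now $J'(\theta)=\int_0^\theta u\cot u\,du$, so $J'(h)=h\ln2$ and
$J'(\theta)+J'(\pi-\theta)=\pi\ln2\kappa$. Hence
\begin{equation}
\frac{d{\cal B}_{\rm lad}}{d\theta}=2\pi\beta\cot\beta-4J'(\theta)=X'(\theta).
\label{Xp}
\end{equation}
Because $J(\pi)=0$, ${\cal B}_{\rm lad}$ vanishes at $\theta=0$, and so
${\cal B}_{\rm lad}=X$.

(b) {\it Self-energy insertion.} Let $H=h$ in $F^>$ and $H=0$ in $F^<$. The delta
function in (\ref{F}) gives a factor $1/(\sqrt{2\pi}\sin\phi)$. It reduces the variance
of $y_B$ to $\kappa^2\sin^2\phi$, and that of $y_-$ to $\cos^2\eta$. After the average
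over $\nu_A$ and $\nu_B$, the product of $x_A$ and the three brackets becomes
\begin{equation}
|x_A|\sgn y_B\,\sgn y_-+(H/h)\big(|x_A|+x_A\sgn y_-\big)+x_A\sgn y_B .
\end{equation}
The last term averages to zero. For the others we use Gaussian integration by parts,
$\langle x\,\Phi\rangle=\sum_j\langle x\,l_j\rangle\langle\partial\Phi/\partial l_j\rangle$,
followed by Sheppard's formula. The correlation of $y_B$ and $y_-$ at $x_A=0$ is
$-\sin\phi$, and that of $x_A$ and $y_B$ at $y_-=0$ is $c\sin\phi$. The result is
\begin{equation}
F_{\rm ins}=\big[H-\phi+(H+\eta)\,\eta'\big]\cot\phi .
\end{equation}
Thus ${\cal A}_{\rm ins}=-\kappa^2$, and $F^>$ contributes $\theta^2$ to
${\cal B}_{\rm ins}$. For $F^<$ we write $\cot^2\phi=c^2/\sin^2\eta-1$, which gives
\begin{equation}
2\int_\varepsilon^hd\phi\;\eta\eta'\cot^2\phi
=2c^2(1-\beta\cot\beta-\ln\varepsilon)-\beta^2+o(1).
\end{equation}
The same formula at $\beta=h$ handles the term $\phi\cot^2\phi$. The logarithms cancel
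against the subtraction in (\ref{AB}), and
\begin{equation}
{\cal B}_{\rm ins}=\theta^2+h^2-\beta^2-2\kappa^2-2\beta c\kappa=Y(\theta).
\end{equation}
Substituting these values of ${\cal A}$ and ${\cal B}$ in (\ref{sum}) gives
(\ref{main}) and (\ref{b}).

(c) {\it Velocities.} To express the result through dressed quantities we also need
${\bf v}_1^R={\bf v}_1+\nabla_{\bf k}\Sigma_1$, taken at the hot spot and at zero
frequency; ${\bf v}_2^R$ follows by symmetry. By (\ref{G}) the gradient inserts
$-i{\bf R}$, where ${\bf R}$ is the total displacement along the path. A self-energy
graph has one segment fewer than a vertex graph of the same order, so the previous
rules hold with $2v{\bf R}$ in place of one bracket. The first-order correction is
$-nh\alpha L\langle2|x|\delta(y)\rangle{\bf v}_2=-n\alpha\kappa L\,{\bf v}_2$, in
agreement with Refs.~\cite{AC,MS}. The second-order correction is
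$\alpha^2v\,[\,n^2{\cal I}_{\rm rb}-n(n-2){\cal I}_{\rm ov}]$. It comes from the
rainbow $ABBA$ and the overlapping graph $ABAB$, whose integrands are the vectors
\begin{align}
F_{\rm rb}&=h^2\big\langle4x_A(x_A\eb+y_A\ea)\,\delta(x_B)\,\delta(y_-)\,
[\nu_A,x_A]\,[\nu,y_A]\big\rangle,\nonumber\\
F_{\rm ov}&=h^2\big\langle2\big((x_A+x_B)\eb+y_A\ea\big)\,\delta(y_-)\,
[\nu_A,x_A]\,[\nu,y_A]\,[\nu_B,x_B]\big\rangle .
\end{align}

In the rainbow we put $x_A=\kappa\cos\phi\;a_1$ and $y_A=\kappa\cos\phi\sin\phi\;a_2$.
The Gaussian measure becomes
$\exp[-\frac12(a_1^2+a_2^2)+a_1a_2\sin\eta]\,da_1da_2/(4\pi^2\sin\phi)$. The integral
of this exponential over $a_1,a_2>0$ is $m_0=(h+\eta)/\cos\eta$. Its moments with
$a_1a_2$ and $a_1^2$ are $m_1=dm_0/d\sin\eta$ and $m_0+m_1\sin\eta$. For $F^<$ one
averages over this quadrant and the adjacent one, in which $\eta\to-\eta$. Hence
\begin{equation}
F_{\rm rb}=\frac{\kappa^2\cos^2\phi}{\cos^3\eta}
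\Big\{\big[\cos\eta+(H+\eta)\sin\eta\big]\ea
+\frac{H+\eta+\sin\eta\cos\eta}{\sin\phi}\,\eb\Big\}.
\end{equation}

In the overlapping graph $\delta(y_-)$ gives a factor $1/\sqrt{2\pi}$. It leaves
$y_A$, $x_A-cy_A$ and $x_B-cy_A$ independent, with standard deviations
$\sin\phi\cos\phi$, $\kappa\cos\phi$ and $\kappa\sin\phi$. Integration by parts
produces three terms. The one with $\delta(y_A)$ vanishes, since $x_A$ and $x_B$ are
then independent. Those with $\delta(x_A)$ and $\delta(x_B)$ contribute equally to
${\cal I}_{\rm ov}$, by the symmetry $A\leftrightarrow B$. At $x_B=0$ the correlation
of $x_A$ and $y_A$ is $\sin\eta$, so we may take
\begin{equation}
F_{\rm ov}=2(H+\eta)\frac{\sin\phi}{\cos\eta}
\Big\{c\cos^2\phi\;\ea+\big(c^2\cos^2\phi+\cos^2\eta\big)\eb\Big\}.
\end{equation}

With $\eta$ as variable, the integrals (\ref{AB}) are elementary, apart from the one
generated by the last term of $F_{\rm ov}$. For that one we use
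$\cos\eta\,d\phi/\cos\phi=c\,d\eta+\kappa\,d(\artanh p)$, together with
$\int_0^\beta\artanh p\;d\eta=\int_0^\beta\ln(2\cos u)\,du=\theta\ln2\kappa-J'(\theta)$,
and find
\begin{equation}
4\int_0^h\frac{d\phi}{\cos\phi}\big[(h\sin^2\phi+\eta)\cos\eta-\kappa\theta\sin\phi\big]
=2c(\theta^2-h^2)+4\kappa J'(\theta)-\pi\Big(\kappa+\frac{\beta}{c}\Big).
\end{equation}
The results are
\begin{align}
{\cal A}_{\rm rb}&=\kappa^2(\ea+2c\,\eb),&
{\cal B}_{\rm rb}&=U\ea+\kappa Y'\,\eb,\nonumber\\
{\cal A}_{\rm ov}&=2\kappa\theta\,\eb,&
{\cal B}_{\rm ov}&=V\ea+(2cV-\kappa X')\,\eb,
\label{vel}
\end{align}
where
\begin{equation}
U=\pi\cot\beta\,(1-\beta\cot\beta)+\beta\sin2\beta,\qquad
V=\pi\,\frac{\beta-\sin\beta\cos\beta}{\sin^2\beta}+2\beta^2 .
\end{equation}

We can now eliminate the bare parameters. Let $\theta_R$ be the angle between
${\bf v}_1^R$ and ${\bf v}_2^R$, and let $\alpha_R$ be given by (\ref{alpha}) with
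$\Lambda$ and $|{\bf v}_1^R\times{\bf v}_2^R|$ in place of $\Lambda_\circ$ and
$v^2\sin\theta$. The quasiparticle residue $Z$ cancels from $\alpha_R$, since the
quasiparticle vertex and velocities are $Z\Lambda$ and $Z{\bf v}^R_j$. To first order
$\alpha_R=\alpha[1+2(n-2)\alpha\theta L]$ and $\theta_R=\theta+2n\alpha\kappa^2L$.
Differentiating our results at fixed bare parameters, we obtain, through second order
and for $L\to\infty$,
\begin{align}
\frac{d\ln\Lambda}{dL}&=(n-2)\,\theta_R\,\alpha_R+b\,\alpha_R^2,\label{rg1}\\
\frac{d\ln\alpha_R}{dL}&=2(n-2)\,\theta_R\,\alpha_R+2(b-b_1)\,\alpha_R^2,\label{rg2}\\
\frac{d\theta_R}{dL}&=2n\,\alpha_R\sin^2\theta_R-2b_2\,\alpha_R^2\sin\theta_R .
\label{rg3}
\end{align}
All coefficients are evaluated at $\theta_R$, and
\begin{equation}
b_1=n^2U-n(n-2)V,\qquad b_2=n^2\kappa Y'-n(n-2)(2cV-\kappa X').
\end{equation}
The $L^2$ term of (\ref{main}) is thus an iteration of the first-order corrections,
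and the new information is in $b$, $b_1$ and $b_2$.

The calculation can be checked in three ways. (i) All explicit dependence on $L$ has
cancelled from (\ref{rg1})--(\ref{rg3}), which tests the coefficients ${\cal A}$.
(ii) Rotating $\eb$ in the insertion graph produces, in momentum space, a numerator
which cancels the last propagator and leaves the rainbow. This requires the $\eb$
coefficient of ${\cal I}_{\rm rb}$ to equal
$\kappa\,\partial{\cal I}_{\rm ins}/\partial\theta$ at every angle, as it does in
(\ref{vel}). (iii) At $\theta=0$, attaching the external vertex to a segment simply
multiplies it by its length. The four coefficients in ${\cal B}_{\rm rb}$ and
${\cal B}_{\rm ov}$ must then agree, through order $\theta^2$, with $X$, $2Y$, $-X$
and $0$. Indeed $X$, $U$ and $-V$ all begin with $(\pi^2/2-2)\theta^2$, while $Y$,
$\kappa Y'$ and $2cV-\kappa X'$ are $O(\theta^3)$.

We turn to the sign and size of $b$. From (\ref{Y}), $Y(0)=Y'(0)=0$ and
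$Y''=2(\pi-2\theta)\sin2\theta\ge0$. So $Y$ is positive, and $Y/\theta$ increases with
$\theta$. In (\ref{Xp}) we use $\beta\cot\beta\ge\kappa$. For $\theta\le h$ we have
$\kappa\ge\theta/h$ and $J'<\theta$, so that $X'>0$. For $\theta\ge h$ we have
$J'\le h\ln2\kappa$ and $\kappa\ge1+\ln\kappa$, so that
$X'\ge2\pi(1-\ln2)\simeq1.93$. This proves that $X>0$. Moreover
$J(h)=\frac78\zeta(3)$, and therefore
\begin{equation}
X(h)=\pi^2\ln2-\tfrac72\zeta(3),\qquad Y(h)=\tfrac12\pi^2-2,\qquad
X(\pi)=2\pi^2\ln2,\qquad Y(\pi)=\pi^2 .
\end{equation}
Since $X(h)/h\simeq1.68$ is less than the bound on $X'$, we also have
$X/\theta\ge X(h)/h$ for $\theta\ge h$. For Heisenberg spins the two terms of
(\ref{rg1}) therefore always have opposite signs, and the ratio of their magnitudes
obeys
\begin{equation}
{\cal R}\equiv\frac{4X+6Y}{\theta_R}\,\alpha_R\;\ge\;
\frac{2}{\pi}\big[\pi^2(3+4\ln2)-14\zeta(3)-12\big]\,\alpha_R\;>\;17.9\,\alpha_R
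\qquad(\theta_R\ge\pi/2).
\label{bound}
\end{equation}

To apply this we need $\alpha_R$. Following Ref.~\cite{CMM}, suppose that
$\omega_{SF}$ is entirely due to Landau damping at the eight hot spots. In our
notation this means
$1/(\chi_Q\omega_{SF})=4\Lambda^2/(\pi|{\bf v}_1^R\times{\bf v}_2^R|)$, or
$\alpha_R=1/8\pi$. The first-order term in (\ref{rg1}) is then at most $1/8$. Yet
(\ref{bound}) gives ${\cal R}>0.71$ for all $\theta_R\ge\pi/2$, and at nesting
\begin{equation}
{\cal R}\to\tfrac34+\ln2\simeq1.44 .
\end{equation}
The second-order term is also important in (\ref{rg3}). For $n=3$ we have
$b_2(\pi)=-6\pi^2$, so near nesting the two terms are $6\alpha_R\sin^2\theta_R$ and
$12\pi^2\alpha_R^2\sin\theta_R$. The first drives the logarithmic approach to nesting
found in Refs.~\cite{AC,MS}. The second overtakes it once
$\sin\theta_R\lesssim2\pi^2\alpha_R$.

We have derived (\ref{rg1})--(\ref{rg3}) for a linearized band with a frequency
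cutoff. Their use for a lattice band rests on the usual power counting. The derivative
with respect to $\xi$ makes each graph convergent overall, and the change to
$\alpha_R$ and $\theta_R$ subtracts its subgraphs, so that only momenta of order
$1/\xi$ remain. For the $t$-$t'$ band of Ref.~\cite{AS} there is a hot spot at
$(k,\pi-k)$ with $\cos^2k=\mu/4t'$. There
${\bf v}_1=\sin k\,(2t-4t'\cos k,\;2t+4t'\cos k)$ and ${\bf v}_2=-(v_{1y},v_{1x})$.
Thus $\theta>\pi/2$ whenever $|t'|<t/2$, which is the range covered by (\ref{bound}).
Table~\ref{table1} gives ${\cal R}$ for the parameters used in Ref.~\cite{AS}. With
$\xi\simeq2.5$ these lattice entries are only estimates, and they concern the rate of
growth of $\Lambda$ with $\xi$. The value of $\Lambda$ itself also involves
cutoff-dependent constants.

Several other investigations have gone beyond first order in related problems.
Schmalian, Pines and Stojkovi\'c \cite{SPS} summed the series for static, thermal
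fluctuations. Monthoux \cite{Mon99} summed the graphs without fermion loops for the
Green function numerically, on a small lattice at finite temperature. Two-loop terms
have been studied for hot spots coupled by instantaneous interactions \cite{Freire},
and in expansions about three dimensions \cite{eps}. Schlief, Lunts and Lee \cite{SLL}
solved the critical theory in the limit of perfect nesting. Their solution includes a
two-loop self-energy, but its susceptibility has dynamical exponent one, and two-loop
vertex corrections are subleading there. None of these works gives
(\ref{b})--(\ref{Y}) or (\ref{vel}), which apply to the relaxational form (\ref{chi})
at any angle. The negative sign of $b$ is in the direction of the vertex suppression
proposed by Schrieffer \cite{Schr}, although a second-order calculation cannot
establish that effect.

We stress that our results are exact coefficients of a series, and do not determine
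its sum. In particular, the zero of (\ref{rg2}) for $n=3$ occurs where successive
terms are equal, and should not be read as a fixed point. We have also held the form
(\ref{chi}) fixed. In theories of type (ii) it is itself corrected, and graphs with
closed fermion loops enter at higher order. Metlitski and Sachdev \cite{MS} showed
that such higher-order graphs contain infrared singularities which spoil the
expansion in the inverse number of fermion flavors. The present calculation shows that
for eight hot spots the first-order exponent already receives a correction of its own
size from regular graphs at the next order. This puts the warning of Amin and Stamp
about higher orders on a quantitative footing, and extends it to the weaker coupling
at which their first-order objection no longer applies.

\begin{table}[h]
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|}\hline
 & $\theta_R$ & $X$ & $Y$ & $b$ & $\alpha_R$ & ${\cal R}$\\ \hline\hline
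Orthogonal velocities & $\pi/2$ & 2.63 & 2.93 & $-28.1$ & $1/8\pi$ & 0.71\\ \hline
Nested limit & $\pi$ & 13.68 & 9.87 & $-113.9$ & $1/8\pi$ & 1.44\\ \hline
${\rm YBa_2Cu_3O_7}$, Landau damping & 1.78 & 3.04 & 3.59 & $-33.7$ & $1/8\pi$ & 0.75\\ \hline
${\rm YBa_2Cu_3O_7}$, MPII & 1.78 & 3.04 & 3.59 & $-33.7$ & 0.051 & 0.96\\ \hline
${\rm YBa_2Cu_3O_7}$, MPI & 1.78 & 3.04 & 3.59 & $-33.7$ & 0.126 & 2.4\\ \hline
\end{tabular}
\end{center}
\caption{The second-order coefficient $b$ for $n=3$, and the ratio ${\cal R}$ of the
second-order to the first-order term in (\ref{rg1}). The last three rows use
$t=0.25$~eV, $t'=-0.45t$ and $\mu=-1.46t$, for which
$|{\bf v}_1\times{\bf v}_2|=0.153~{\rm eV}^2$; $X$ is obtained there from its Taylor
series about $\pi/2$. MPI has $g=1.36$~eV and $\omega_{SF}=7.7$~meV, and MPII has
$g=0.64$~eV and $\omega_{SF}=14$~meV, both with $\chi_Q=80$ states/eV \cite{MP,AS}.
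These parameters are treated as dressed ones. If they are treated as bare, ${\cal R}$
is the ratio of the two terms linear in $L$ in (\ref{main}).}
\label{table1}
\end{table}

\end{document}
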